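\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ot}{\otimes}
\newcommand{\Ho}{\mathrm H}
\newcommand{\sD}{\mathsf D}
\newcommand{\Dsi}{\mathsf D^{\mathsf{si}}}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\adm}{{\mathsf{adm}}}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\bu}{\bullet}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The range of smooth duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
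We prove an involutive duality theorem for smooth representations of an
arbitrary locally profinite group over an arbitrary field, and determine
all the reflexive objects of the semiderived category. This removes both
hypotheses from Positselski's duality theorem. We then consider the
question, left open by him, whether the duality can be defined on the
derived category of admissible representations itself. For $p$-adic
reductive groups of rank one it can. In general it cannot: every compact
$p$-adic Lie group of positive dimension is open in a group having an
admissible representation whose dual is not quasi-isomorphic to any complex
of admissible representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{{}}
In characteristic zero, an admissible representation can be recovered from
its contragredient. For a $p$-adic group in characteristic~$p$ the
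contragredient is often zero, and a complex has to take its place.
Kohlhaase~\cite{Koh} constructed the cohomology modules of such a complex.
Positselski~\cite{Pos} obtained the complex itself, by viewing the dual
vector space as a contramodule and applying the derived co-contra
correspondence to it.

Let $G$ be a locally profinite group, $k$ a field, and $\Delta$ the functor
denoted by $\Delta_G^k$ in~\cite{Pos}. The duality theorem
\cite[Theorem~6.3]{Pos} assumes that $G$ has a compact open subgroup $H$
such that
\begin{enumerate}
\item[(FD)] $H$ has finite $k$-cohomological dimension;
\item[(QC)] the coalgebra $k(H)$ of locally constant functions on $H$ is
quasi-cocoherent.
\end{enumerate}
Its conclusion is that $\Delta$ is an involutive anti-equivalence on the
bounded complexes of smooth $G$-modules with admissibly copresented
cohomology. Here a module is \emph{admissibly copresented} if, over $H$, it
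is the kernel of a morphism of admissible injective $H$-modules. Condition
(QC) says that the class of such $H$-modules is closed under cokernels.

\subsection{{}}
For $p$-adic Lie groups in characteristic~$p$, Schneider and
Sorensen~\cite{SS} extended smooth duality to unbounded complexes. They
showed that a complex is reflexive exactly when its cohomology over a
torsion-free open pro-$p$ subgroup is finite-dimensional in every degree.
Bhatia~\cite{Bh} proved that these are the complexes with admissible
cohomology modules. Heyer and Mann~\cite{HM} identified the admissible
complexes, in a derived sense, with the suave objects of a six-functor
formalism. This gives a duality without (QC), and over any commutative
ring.

All these results use (FD). That condition fails, for example, for
$\mathrm{SL}_n(\F_q((t)))$, $n\ge2$, in natural characteristic.

\subsection{{}}
Our first result needs neither hypothesis. Let $G$, $k$, and a compact open
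subgroup $H\subset G$ be arbitrary. The functor $\Delta$ acts on the
semiderived category $\Dsi_H(G)$ of smooth $G$-modules, which contains the
bounded below derived category and coincides with the derived category
$\sD(G)$ under (FD). According to Theorem~\ref{main}, \emph{one has
$M\simeq\Delta\Delta M$ if and only if}
$$
 \dim_k\Ho^i(U,M)<\infty
 \quad\text{\emph{for all $i\in\mathbb Z$ and all open $U\subset H$}},
$$
\emph{and $\Delta$ is an involutive anti-equivalence on the category of
these objects}. The proof is elementary, once $\Delta$ is written in the
form
$$
 \Delta M=\varinjlim\nolimits_U\,(M^U)^*.
$$
This expression goes back to Tate's work on dualizing modules
\cite[Chapter~I, Appendix~1]{SeG}. The criterion is modelled on the one
in~\cite{SS}; a general categorical notion of admissible objects and their
duality is developed in~\cite[Section~7.2.3]{Zhu}.

The passage to the semiderived category cannot be avoided. By
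Theorem~\ref{necessity}, \emph{if no compact open subgroup of $G$ satisfies
\textup{(FD)}, then in the conventional derived category the trivial
representation is not the dual of any bounded below complex}.

\subsection{{}}
Now let $G$ be a $p$-adic Lie group and $\operatorname{char}k=p$. Denote by
$\Adm(G)$ the abelian category of admissible modules. All the dualities
above live on complexes with admissible \emph{cohomology}. One would prefer
a duality on $\Db(\Adm(G))$, that is, on complexes with admissible
\emph{terms}. Positselski observes in \cite[Remark~6.4]{Pos} that his
constructions do not appear to provide one. For discrete groups it exists
for trivial reasons, as admissible means finite-dimensional.

Theorem~\ref{tree} says that \emph{$\Delta$ induces an involutive duality
on $\Db(\Adm(G))$ whenever $G$ is unimodular and acts properly and
cocompactly on a tree}. This covers the reductive groups of rank one.

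The general statement is false, and no assumption on the compact open
subgroups short of their finiteness makes it true. By
Theorem~\ref{counter}, \emph{every compact $p$-adic Lie group $H$ of
positive dimension is an open subgroup of a $p$-adic Lie group $G$ having
an admissible module $E$ such that $\Delta E$ is not isomorphic in $\sD(G)$
to any complex of admissible modules, bounded or not}.

The group $G$ has a discrete abelian normal subgroup $N$, and we show that
the $N$-invariants have finite codimension in every admissible $G$-module.
Duality would turn this into the assertion that the vectors $nb-b$ span a
finite-dimensional subspace. The module $E$ violates the latter assertion.

\subsection{{}}
We do not decide whether $\Delta$ is defined on $\Db(\Adm(G))$ for
reductive groups of higher rank (see Remark~\ref{open}). Also,
unlike~\cite{HM}, we work over a field only.

Throughout, ``module'' means a smooth representation over~$k$. A module
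$M$ is admissible if $\dim M^U<\infty$ for all compact open subgroups~$U$.
We write $W^*$ for the dual of a vector space $W$, and $k(X)$ for the
compactly supported locally constant functions $X\to k$.

\section{Duals of Injective Modules}

\subsection{Injective modules over a profinite group}
Let $H$ be a profinite group. Restriction to an open subgroup has an exact
left adjoint, so it preserves injective modules.

\begin{lem}\label{injectives}
Let $J$ be an $H$-module and $J^\bu$ a complex of injective $H$-modules.
In each assertion below, $U$ ranges over all the open subgroups of~$H$.
\par\textup{(a)} $J$ is injective if and only if\/ $\Ho^1(U,J)=0$ for
all~$U$.
\par\textup{(b)} $J^\bu$ is contractible if and only if all the complexes
$(J^\bu)^U$ are acyclic.
\par\textup{(c)} $J^\bu$ is homotopy equivalent to a complex of admissible
injective modules if and only if all the spaces $\Ho^i((J^\bu)^U)$ are
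finite-dimensional.
\end{lem}

\begin{proof}
The ``only if'' parts are clear. We begin the converse with an
observation. Let $L$ be a finite-dimensional $H$-module and $V\subset H$ an
open normal subgroup acting trivially on it. Let $U/V$ be a Sylow subgroup
of $H/V$ for the prime $\operatorname{char}k$, with $U=V$ in characteristic
zero. Then $L$ is a direct summand of $\ind_U^HL$, and over $U$ it is an
iterated extension of trivial modules.

Part~(a): by the observation, $\Ext^1_H(L,J)=0$ for every
finite-dimensional~$L$. As every module is the union of its
finite-dimensional submodules, Zorn's lemma shows that $J$ is injective.

Part~(b): the complex $J^\bu$ is the directed union of the complexes
$(J^\bu)^U$, so it is acyclic. Its modules of cocycles $Z^n$ satisfy
$\Ho^1(U,Z^n)=\Ho^{n+1}((J^\bu)^U)=0$. By~(a) they are injective, so
$J^\bu$ is contractible.

Part~(c): by the observation, $\Ho^i\Hom_H(L,J^\bu)$ is finite-dimensional
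for every finite-dimensional~$L$. We now argue as in~\cite{Bh}. By
\cite[Lemma~B.1 and Proposition~B.2]{Kr}, after removing a contractible
direct summand we may assume that $Z^n$ is essential in $J^n$ for all~$n$.
For a simple module $L$, the differential of $\Hom_H(L,J^\bu)$ then
vanishes. So $\Hom_H(L,J^n)$ is finite-dimensional for all simple $L$,
hence for all finite-dimensional~$L$. Taking $L=k[H/U]$ shows that $J^n$ is
admissible.
\end{proof}

\subsection{The duality functor}
Let $G$ be a locally profinite group and $M$ a $G$-module. For compact open
subgroups $V\subset U$, consider the trace map $\tr\colon M^V\to M^U$,
$m\mapsto\sum_{g\in U/V}gm$. Traces are transitive, so we can put
\begin{equation}\label{delta}
 \Delta M=\varinjlim\nolimits_U\,(M^U)^*,
\end{equation}
the transition maps being the transposed traces. An element $g\in G$ acts
by the maps $(M^U)^*\to(M^{gUg^{-1}})^*$, $\varphi\mapsto\varphi\circ
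g^{-1}$. The image of $(M^U)^*$ is fixed by $U$, so $\Delta M$ is smooth.

Fix a compact open subgroup $H\subset G$. We call a $G$-module
\emph{$H$-injective} if it is injective as an $H$-module.

\begin{prop}\label{underived}
Let $M$ be an $H$-injective $G$-module.
\par\textup{(a)} The map $(M^U)^*\to(\Delta M)^U$ is bijective for every
open subgroup $U\subset H$.
\par\textup{(b)} The module $\Delta M$ is $H$-injective.
\par\textup{(c)} There is a natural morphism of $G$-modules
$\eta\colon M\to\Delta\Delta M$ which induces the evaluation map
$M^U\to(M^U)^{**}$ for every open subgroup $U\subset H$.
\end{prop}

\begin{proof}
Let $V$ be an open normal subgroup of~$U$. Then $M^V$ is an injective, and
therefore projective, $k[U/V]$-module. Hence the trace identifies the
coinvariants $(M^V)_{U/V}$ with~$M^U$. Dually, the transition map
identifies $(M^U)^*$ with the $U/V$-invariants of $(M^V)^*$. Passing to the
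limit over $V$ gives~(a).

The $k[U/V]$-module $(M^V)^*$ is injective. Consequently,
$$
 \Ho^1(U,\Delta M)=\varinjlim\nolimits_V\Ho^1(U/V,(M^V)^*)=0,
$$
and (b) follows from Lemma~\ref{injectives}(a).

The trace of $\varphi\in(M^V)^*=(\Delta M)^V$ is the functional
$\varphi\circ\tr$ on~$M^V$. Under the identification~(a), it corresponds to
$\varphi|_{M^U}$. So the transition maps in
$\Delta\Delta M=\varinjlim_U(M^U)^{**}$ are the double transposes of the
inclusions $M^U\to M^V$, and the evaluation maps have a limit~$\eta$. To
see that $\eta$ commutes with $g\in G$, take the limit over the subgroups
$U\subset H\cap g^{-1}Hg$ and note that conjugation by $g$ respects all our
identifications.
\end{proof}

\subsection{Comparison with the contramodule construction}
In \cite[Section~4.2]{Pos}, the dual of a complex $M^\bu$ of $H$-injective
modules is computed by applying the functor $M\mapsto\Phi_G(M^*)$ termwise.
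Here $\Phi_G(P)=k(G)\circledcirc_{k,G}P$ is the contratensor product. The
next lemma shows that we are studying the same duality.

\begin{lem}
There is a natural isomorphism $\Phi_G(M^*)\simeq\Delta M$.
\end{lem}

\begin{proof}
The right $G$-module $k(G)$ is the directed union of the modules
$k(U\backslash G)$, and contratensor product commutes with direct limits in
the first argument. Every compactly supported measure on $G$ is a finite
sum of translates of measures on~$U$. So it follows from the definition in
\cite[Section~3.2]{Pos} that $x\mapsto1_U\ot x$ identifies the
contrainvariants $P_U$ with $k(U\backslash G)\circledcirc_{k,G}P$. For
$P=M^*$, one has $P_U=(M^U)^*$ by the proofs of
\cite[Lemmas~5.2 and~5.9]{Pos}. Finally, the identities
$$
 1_U\ot\varphi=1_V\ot\sum\nolimits_{g\in V\backslash U}g\varphi,
 \qquad 1_{gU}\ot\varphi=1_{gUg^{-1}}\ot g\varphi
$$
show that the transition maps and the $G$-action are those
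of~\eqref{delta}.
\end{proof}

\section{Reflexive Complexes}

\subsection{The semiderived category}
Let $G$ be a locally profinite group, $H\subset G$ a compact open subgroup,
and $k$ any field. We use the following description of the semiderived
category \cite[Theorem~6.3]{Psemi}: $\Dsi_H(G)$ is the quotient of the
homotopy category of complexes of $H$-injective $G$-modules by the thick
subcategory of complexes that are contractible over~$H$.

Injective resolutions embed $\sD^+(G)$ into $\Dsi_H(G)$ as a full
subcategory, and under (FD) one has $\Dsi_H(G)=\sD(G)$
\cite[Sections~1.12 and~1.18]{Pos}. For $M\in\Dsi_H(G)$ and an open
subgroup $U\subset H$, put $\Ho^i(U,M)=\Ho^i(M^U)$. In the two cases just
mentioned, this is the usual hypercohomology.

Apply $\Delta$ to complexes termwise, reversing the degrees.
Proposition~\ref{underived} gives
\begin{equation}\label{cohomology}
 \Ho^i(U,\Delta M)=\Ho^{-i}(U,M)^*.
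\end{equation}
By Lemma~\ref{injectives}(b), $\Delta$ preserves the complexes contractible
over~$H$. So it is a contravariant triangulated endofunctor of $\Dsi_H(G)$,
equipped with a natural morphism $\eta_M\colon M\to\Delta\Delta M$.

\begin{thm}\label{main}
For any $G$, $H$, and $k$, the following conditions on an object
$M\in\Dsi_H(G)$ are equivalent:
\begin{enumerate}
\item[(a)] $\eta_M$ is an isomorphism;
\item[(b)] the objects $M$ and $\Delta\Delta M$ are isomorphic;
\item[(c)] $\Ho^i(U,M)$ is finite-dimensional for all $i$ and all open
$U\subset H$;
\item[(d)] over $H$, the complex $M$ is homotopy equivalent to a complex of
admissible injective modules.
\end{enumerate}
The objects satisfying them form a thick subcategory of\/ $\Dsi_H(G)$, and
$\Delta$ is an involutive triangulated anti-equivalence of this
subcategory.
\end{thm}

\begin{proof}
Clearly (a) implies~(b). If (b) holds, then by~\eqref{cohomology} each
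space $\Ho^i(U,M)$ is isomorphic to its double dual. The dual of an
infinite-dimensional space has strictly larger dimension, so (c) follows.

Assume~(c). By Proposition~\ref{underived}(c), the morphism $\eta_M$
induces the evaluation maps $\Ho^i(U,M)\to\Ho^i(U,M)^{**}$, which are
bijective. By Lemma~\ref{injectives}(b), the cone of $\eta_M$ is
contractible over~$H$. This is~(a). The equivalence of (c) and (d) is
Lemma~\ref{injectives}(c).

Condition (c) defines a thick subcategory, which is preserved by $\Delta$
in view of~\eqref{cohomology}. On it, $\eta$ is an isomorphism between the
identity functor and $\Delta\Delta$.
\end{proof}

We call the objects described by the theorem \emph{reflexive}.

\begin{exs}
Let $q$ be a power of $p=\operatorname{char}k$.

(1)~Let $G=\mathrm{PGL}_n(\F_q((t)))$, $n\ge2$. Every open subgroup
contains elements of order~$p$, so (FD) fails for all~$H$. Let
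$\Gamma\subset G$ be a cocompact discrete subgroup. Over a compact open
subgroup $U$, the module $k(\Gamma\backslash G)$ is a finite sum of modules
$k(C\backslash U)$ with $C$ finite. By Shapiro's lemma it satisfies~(c), so
it is reflexive.

(2)~The trivial module over $\F_q((t))^\times$ is admissible but not
reflexive, as $\Ho^1(U,k)$ is infinite-dimensional. Thus (c) cannot be
replaced by admissibility in general.
\end{exs}

\subsection{Quasi-cocoherent groups}
Part~(c) of the next corollary contains \cite[Theorem~6.3]{Pos}, and
part~(b) frees the biduality assertion of that theorem from (FD).

\begin{cor}\label{coherent}
Assume that $H$ satisfies \textup{(QC)}.
\par\textup{(a)} The cohomology modules of a reflexive object are
admissibly copresented.
\par\textup{(b)} Every bounded below complex with admissibly copresented
cohomology is reflexive.
\par\textup{(c)} If $H$ also satisfies \textup{(FD)}, then an object of\/
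$\sD(G)$ is reflexive if and only if its cohomology modules are admissibly
copresented, and $\Delta$ preserves $\Db(G)$.
\end{cor}

\begin{proof}
Under (QC), the admissibly copresented $H$-modules are closed under kernels
and cokernels, and each of them has a resolution by admissible injectives
\cite[Section~6.1]{Pos}. The first property and Theorem~\ref{main}(d)
give~(a). The second one shows that these modules have finite-dimensional
cohomology over all open $U\subset H$.

In both (b) and (c), the spectral sequence
$\Ho^i(U,\Ho^j(M))\Rightarrow\Ho^{i+j}(U,M)$ converges and has finitely
many nonzero terms in each total degree. So Theorem~\ref{main}(c) holds.
Finally, under (FD) every bounded complex has a bounded resolution by
$H$-injective modules.
\end{proof}

\subsection{The conventional derived category}
For any $G$ and $M\in\sD^+(G)$, choose a bounded below injective resolution
$J^\bu$ of $M$, and let $\DD M\in\sD^-(G)$ be the class of the complex
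$\Delta J^\bu$. This object does not involve a choice of~$H$. When some $H$
satisfies (FD), the functor $\DD$ is the restriction of $\Delta$ to
$\sD^+(G)$.

\begin{thm}\label{necessity}
\textup{(a)} If\/ $\DD M\simeq k$ for some $M\in\sD^+(G)$, then $G$ has a
compact open subgroup of finite $k$-cohomological dimension.
\par\textup{(b)} The complex $\DD k$ has bounded cohomology and satisfies
$\DD\DD k\simeq k$ if and only if $G$ has a compact open subgroup $H$
satisfying \textup{(FD)} such that $\dim\Ho^i(U,k)<\infty$ for all $i$ and
all open $U\subset H$.
\end{thm}

\begin{proof}
Part~(a): the complex $I^\bu=\Delta J^\bu$ vanishes in the degrees above
some~$n$, and its terms are injective over every compact open subgroup.
Choose a cocycle $z\in I^0$ representing a generator of $\Ho^0(I^\bu)=k$,
and a compact open subgroup $U$ fixing~$z$. Let $k\to Q^\bu$ be an
injective resolution over~$U$. Since the terms of $I^\bu$ are injective,
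the map $1\mapsto z$ extends to a morphism of complexes of $U$-modules
$Q^\bu\to I^\bu$.

This morphism is a quasi-isomorphism from a bounded below complex of
injectives, so it has a left homotopy inverse. Thus $\Ext^i_U(L,k)$ is a
direct summand of $\Ho^i\Hom_U(L,I^\bu)$, and vanishes for $i>n$ and all
$U$-modules~$L$. For a finite-dimensional $L$, we get
$\Ho^i(U,L)=\Ext^i_U(L^*,k)=0$ when $i>n$. Cohomology commutes with direct
limits, so $U$ has $k$-cohomological dimension at most~$n$.

Part~(b): for the ``only if'', apply (a) to $M=\DD k$ to find $H$
satisfying (FD). For such an $H$, the complex $\DD k=\Delta k$ is bounded,
and both implications follow from Theorem~\ref{main}.
\end{proof}

\section{Groups Acting on Trees}

\subsection{Standard facts}\label{facts}
In the rest of the paper, $G$ is a $p$-adic Lie group of dimension~$d$ and
$\operatorname{char}k=p$. We recall the following from
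\cite[Chapters~4, 7, and~8]{DSMS}, \cite[Chapter~V, \S2.2]{Laz}, and
\cite[Section~1]{Koh}.

Every compact open subgroup of $G$ has a base of neighborhoods of the unit
formed by open normal uniform pro-$p$ subgroups~$U$. Such a $U$ is
torsion-free, has cohomological dimension~$d$, and satisfies
$\dim\Ho^j(U,k)=\binom dj$. The ring $k[[U]]$ is a Noetherian domain. The
functor $B\mapsto B^*$ is an anti-equivalence between admissible
$U$-modules and finitely generated $k[[U]]$-modules.

It follows that $\Adm(G)$ is a Serre subcategory, that $U$ satisfies (FD)
and (QC), and that all admissible modules are admissibly copresented. So
$\Delta$ acts on $\sD(G)$. By Corollary~\ref{coherent}, it is an involutive
anti-equivalence of the category $\Db_\adm(G)$ of bounded complexes with
admissible cohomology.

\subsection{Duality on complexes of admissible modules}
The next lemma adapts the amalgam construction used by Emerton and
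Pa\v sk\=unas for $\mathrm{GL}_2$ \cite[Theorem~3.4]{EP}, which builds on
earlier work of Breuil and Pa\v sk\=unas. The multiplicities are chosen by
means of Haar measure, as in the construction of uniform tree
lattices~\cite{BK}.

\begin{lem}\label{embedding}
Suppose that $G$ is unimodular and acts on a tree with compact open
stabilizers and finitely many orbits of vertices and edges. Then every
admissible $G$-module $M$ embeds into an admissible $G$-module $\Omega$
that is injective over all the vertex stabilizers.
\end{lem}

\begin{proof}
Subdividing the edges, we may assume that there are no inversions. By
\cite[Section~I.5.4]{SeT}, $G$ is the fundamental group of a finite graph
of groups. It has vertex groups $K_v\subset G$ and, for each edge $e$ from
$v$ to $w$, an open subgroup $K_e\subset K_v$ and an element $g_e\in G$
with $g_eK_eg_e^{-1}\subset K_w$. Accordingly, $G$-modules are equivalent
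to collections of $K_v$-modules $M_v$ and isomorphisms of $K_e$-modules
$t_e\colon M_v\to M_w$, where $K_e$ acts on $M_w$ through conjugation
by~$g_e$. The module $M$ corresponds to $M_v=M$ and $t_e=g_e$.

Let $\mu$ be a Haar measure taking rational values on compact open
subgroups. Choose $c>0$ such that all the numbers $n_v=c/\mu(K_v)$ are
integers, large enough for $M$ to embed into the injective $K_v$-module
$\Omega_v=k(K_v)^{n_v}$. As $K_e$-modules, $\Omega_v$ and $\Omega_w$ are
sums of $c/\mu(K_e)$ and $c/\mu(g_eK_eg_e^{-1})$ copies of $k(K_e)$,
respectively. By unimodularity they are isomorphic.

Over $K_e$, write $\Omega_v=I\oplus C$ and $\Omega_w=I'\oplus C'$, where
$I$ and $I'$ are injective envelopes of the two copies of~$M$. The map
$t_e$ extends to an isomorphism $I\to I'$. The socles of $\Omega_v$ and
$\Omega_w$ are finite-dimensional, because $K_e$ is virtually pro-$p$. By
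cancellation, $C$ and $C'$ have isomorphic socles. Being injective, they
are isomorphic. So $t_e$ extends to an isomorphism $\Omega_v\to\Omega_w$.
These extensions define the required module $\Omega\supset M$.
\end{proof}

\begin{thm}\label{tree}
Under the assumptions of Lemma~\ref{embedding}, the functor
$\Db(\Adm(G))\to\Db_\adm(G)$ is an equivalence. Hence $\Delta$ induces an
involutive triangulated anti-equivalence of\/ $\Db(\Adm(G))$.

In particular, this holds for the group of $F$-points of a connected
reductive group of $F$-rank at most one over a finite extension $F$ of\/
$\mathbb Q_p$.
\end{thm}

\begin{proof}
By \cite[Proposition~3.1.16]{BBD}, it suffices to check that, for
admissible $X$ and $M$ and for $i\ge1$, every class in $\Ext^i_G(X,M)$ is
annihilated by an embedding of $M$ into an admissible module. For $i=1$,
embed $M$ into the corresponding extension of $X$ by~$M$.

For $i\ge2$, use the embedding $M\to\Omega$ of Lemma~\ref{embedding}.
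Tensoring the augmented chain complex of the tree with $X$ gives an exact
sequence
$$
 0\longrightarrow\bigoplus\nolimits_e\ind_{K_e}^GX\longrightarrow
 \bigoplus\nolimits_v\ind_{K_v}^GX\longrightarrow X\longrightarrow0,
$$
where $\ind$ is the compact induction. For $K=K_v$ or $K_e$ and $j\ge1$, we
have $\Ext^j_G(\ind_K^GX,\Omega)=\Ext^j_K(X,\Omega)=0$. Therefore
$\Ext^i_G(X,\Omega)=0$ for $i\ge2$.

A reductive group as in the statement is unimodular. It acts properly and
cocompactly on its extended Bruhat--Tits building, which is a tree
(possibly a line or a point).
\end{proof}

\section{A Counterexample in Every Positive Dimension}

\subsection{The group}
Let $H$ be any compact $p$-adic Lie group of dimension $d\ge1$, and let
$H_0\subset H$ be a countable dense subgroup. Let $N=\F_p(H)$ be the
additive group of locally constant functions $H\to\F_p$, with $H$ acting by
left translations. Denote by $R$ the ring of endomorphisms of $N$ generated
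by the operators of multiplication by functions from $N$ and the right
translations
$$
 (r_hf)(x)=f(xh),\qquad h\in H_0.
$$
The group $H$ acts on $R$ by conjugation, and every element of $R$ has an
open stabilizer. Put $\Gamma=R^\times$ and
$$
 G=(N\rtimes\Gamma)\rtimes H,
$$
where the countable group $N\rtimes\Gamma$ is discrete. Then $G$ is a
second countable $p$-adic Lie group with $H$ as an open subgroup. The
subgroup $N$ is normal, and $G/N=\Gamma\rtimes H$ acts naturally on
$k(H)=k\ot_{\F_p}N$.

Let $E=k(H)\oplus k$. We let $\Gamma\rtimes H$ act on $E$ through the first
summand, and let $n\in N$ act by
$$
 n\cdot(f,a)=(f+an,\,a).
$$
This is an admissible $G$-module.

\subsection{Ranks}
Let $B$ be an admissible module over an open subgroup of~$H$. For a small
uniform open subgroup $U$, let $\rk B$ be the rank of the $k[[U]]$-module
$B^*$ divided by $[H:U]$. Let $B^\circ\subset B$ be the annihilator of the
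torsion submodule of~$B^*$.

If $V\subset U$ is open, then $k[[U]]$ is a domain that is free of rank
$[U:V]$ over $k[[V]]$. Hence neither $\rk B$ nor $B^\circ$ depends on~$U$.
The rank is additive in short exact sequences, $\rk k(H)=1$, and
finite-dimensional modules have rank zero because $d\ge1$. For every small
open subgroup $V$, the subspace $B^\circ$ is the smallest $V$-submodule of
$B$ having the same rank as~$B$, and it is preserved by all the
$V$-endomorphisms of~$B$.

\begin{lem}\label{pairing}
Let $k$ be algebraically closed. Let $X$ and $Y$ be admissible modules over
$\Gamma\rtimes H$, and let $\phi\colon k(H)\ot_kX\to Y$ be an equivariant
map such that $\phi(k(H)\ot x)\ne0$ for every nonzero $x\in X$. Then
$\dim X\le\rk Y$.
\end{lem}

\begin{proof}
Fix an open normal subgroup $U\subset H$. Put $T=k(H)\ot X^U$ and
$Z=T\cap\ker\phi$. These are admissible $H$-modules, and $\rk T=\dim X^U$.
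We will show that $Z^\circ=0$. Then $\rk Z=0$, so $\dim X^U\le\rk Y$, and
the lemma follows as $U$ is arbitrary.

Let the ring $R$ act on $T$ through the first tensor factor only. The main
point is that this action preserves~$Z^\circ$. Let $V\subset U$ be a
uniform open normal subgroup of $H$, and let $q\ge\dim X^V$ be a power
of~$p$. The elements of $R$ centralizing $V$ act on $T$ by
$V$-endomorphisms.

\emph{Step 1.} Suppose that $\gamma\in\Gamma$ centralizes $V$, and that
every $f\in N$ is fixed by $\gamma^{p^m}$ for some~$m$. We claim that
$\gamma^q\ot1$ preserves~$Z$.

The element $\gamma$ acts on the finite-dimensional space $X^V$. Let
$X_\lambda$ be its generalized eigenspaces there. The subspaces
$k(H)\ot X_\lambda$ are the generalized eigenspaces of the locally finite
operator $\gamma\ot\gamma$ on $k(H)\ot X^V$. This operator preserves
$Z_V=(k(H)\ot X^V)\cap\ker\phi$, so $Z_V$ is the direct sum of its
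intersections with them. On $k(H)\ot X_\lambda$ we have
$$
 (\gamma\ot\gamma)^q=\lambda^q(\gamma^q\ot1),\qquad\lambda\ne0.
$$
Hence $\gamma^q\ot1$ preserves $Z_V$, and therefore also $Z=Z_V\cap T$.

\emph{Step 2.} Let $e\in R$ be the multiplication by the characteristic
function of a coset of $V$, and let $u\in\Gamma$ centralize~$V$. We claim
that $e'=ueu^{-1}$ preserves~$Z^\circ$.

Choose $z\in V\cap H_0$, $z\ne1$. The operators $e$ and $r_z$ commute with
each other and centralize~$V$. Since $z^{p^m}\to1$, Step~1 applies to the
elements
$$
 \gamma_1=ur_zu^{-1},\qquad\gamma_2=u(1-e+er_z)u^{-1}
$$
of~$\Gamma$. Put $c=u(r_z^q-1)u^{-1}$. Then $\gamma_1^q-1=c$ and
$\gamma_2^q-1=e'c$. So both $c$ and $e'c$ are $V$-endomorphisms of $Z$, and
they preserve~$Z^\circ$.

The transpose of $r_z^q-1$ is the right multiplication by $z^q-1$ in
$k[[H]]$. It is injective, because $k[[H]]$ is a free right module over the
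domain $k[[V]]$ and $z^q\ne1$. Thus $c$ is surjective on $T$, and its
kernel has rank zero. It follows that $cZ^\circ\subset Z^\circ$ has the
same rank as $Z$, whence $cZ^\circ=Z^\circ$. Therefore
$e'Z^\circ=e'cZ^\circ\subset Z^\circ$.

\emph{Step 3.} Taking $u=1$ and varying $V$ and $e$, we see that $Z^\circ$
is stable under multiplication by functions.

Now let $h\in H_0$, $h\ne1$, and choose $V$ not containing~$h$. Then
$er_he=0$, so $u=1+er_h$ is a unit with the inverse $1-er_h$. It
centralizes $V$, and $ueu^{-1}=e-er_h$. By Step~2, the operator $er_h$
preserves~$Z^\circ$. Summing over all the cosets of $V$ shows that $r_h$
preserves~$Z^\circ$.

\emph{Step 4.} Regard the elements of $T$ as locally constant functions
$H\to X^U$. Suppose that some function in $Z^\circ$ takes a value $x\ne0$
at a point~$g$. By Step~3, the space $Z^\circ$ contains $1_{gV}\ot x$ for
all small $V$, as well as the right translates of these functions by~$H_0$.
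As $H_0$ is dense, we get $k(H)\ot x\subset\ker\phi$. This contradicts the
assumption, so $Z^\circ=0$.
\end{proof}

\subsection{Admissible modules and their duals}
The field $k$ is again an arbitrary field of characteristic~$p$.

\begin{prop}\label{codimension}
For every admissible $G$-module $B$, the quotient $B/B^N$ is
finite-dimensional.
\end{prop}

\begin{proof}
Invariants commute with extension of scalars, so we may assume that $k$ is
algebraically closed. Define submodules $B_i\subset B$ by $B_0=0$ and
$B_{i+1}/B_i=(B/B_i)^N$. The quotients $X_i=B_i/B_{i-1}$ are admissible
modules over $\Gamma\rtimes H$. For $i\ge1$, the rule
$(n,b)\mapsto nb-b$ defines a map $N\times X_{i+1}\to X_i$. It is additive
in $n$, since $(n-1)(n'-1)B_{i+1}\subset B_{i-1}$. So we obtain an
equivariant map
$$
 k(H)\ot_kX_{i+1}\longrightarrow X_i.
$$
If $nb-b\in B_{i-1}$ for all $n$, then $b\in B_i$. Thus
Lemma~\ref{pairing} applies, and $\dim X_{i+1}\le\rk X_i$. In particular,
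$X_2$ is finite-dimensional. It then has rank zero, so $X_3=0$.

It remains to show that $B=B_2$, which will follow if every nonzero
admissible $G$-module $C$ has $C^N\ne0$. Fix an open pro-$p$ subgroup
$U\subset H$. For every open normal subgroup $V\subset H$, the group
$N^V\rtimes U$ is a pro-$p$ group, so it has nonzero invariants in~$C$.
These invariants form a downward directed family of nonzero subspaces of
the finite-dimensional space~$C^U$. Their intersection is nonzero, and it
is fixed by $N=\bigcup_VN^V$.
\end{proof}

\begin{thm}\label{counter}
Let $H$ be a compact $p$-adic Lie group of positive dimension, $k$ a field
of characteristic~$p$, and $G\supset H$ the group constructed above. Then
$\Delta E$ is not isomorphic in $\sD(G)$ to any complex of admissible
$G$-modules, bounded or unbounded.

Consequently, no contravariant endofunctor of\/ $\Db(\Adm(G))$ agrees with
$\Delta$ after passing to~$\sD(G)$.
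\end{thm}

\begin{proof}
Suppose that $\Delta E\simeq B^\bu$, where all the modules $B^i$ are
admissible. The module $E$ is reflexive, so $E\simeq\Delta B^\bu$. Put
$A^\bu=(B^\bu)^N$ and $F^\bu=B^\bu/A^\bu$. We have an exact sequence of
$G$-modules
\begin{equation}\label{sequence}
 \Ho^0(\Delta F^\bu)\longrightarrow E\longrightarrow\Ho^0(\Delta A^\bu).
\end{equation}
By~\eqref{delta}, for every $M\in\sD(G)$ we have
\begin{equation}\label{limit}
 \Ho^0(\Delta M)=\varinjlim\nolimits_U\Ho^0(U,M)^*,
\end{equation}
where $U$ ranges over the small uniform open subgroups of~$H$.

By Proposition~\ref{codimension}, the terms of $F^\bu$ are
finite-dimensional. Over $U$ they are iterated extensions of trivial
modules. The facts recalled in Section~\ref{facts} now give the bound
$$
 \dim\Ho^0(U,F^\bu)\le\sum\nolimits_{j=0}^d\binom dj\dim F^{-j},
$$
which does not depend on~$U$. By~\eqref{limit}, the first term
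of~\eqref{sequence} is finite-dimensional.

An element $n\in N$ centralizes all sufficiently small~$U$. For such a
$U$, its action on $\Ho^0(U,A^\bu)$ is induced by its action on $A^\bu$,
which is the identity. By~\eqref{limit}, the group $N$ acts trivially on
the last term of~\eqref{sequence}.

Hence all the vectors $nb-b$, with $n\in N$ and $b\in E$, lie in the image
of the finite-dimensional space $\Ho^0(\Delta F^\bu)$. But these vectors
span the infinite-dimensional subspace $k(H)\subset E$, a contradiction.
\end{proof}

\begin{rem}\label{open}
Let $G$ be any $p$-adic Lie group and $U\subset G$ a uniform open subgroup.
Suppose that every admissible $G$-module embeds into an admissible
$U$-injective one. Since $U$ has finite cohomological dimension,
$\Db(\Adm(G))$ is then the bounded derived category of the exact category
of admissible $U$-injective $G$-modules. By Proposition~\ref{underived},
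$\Delta$ is an exact involutive duality of that exact category. So it acts
on $\Db(\Adm(G))$.

Emerton and Pa\v sk\=unas expect their embedding theorem to have analogues
for groups other than $\mathrm{GL}_2$ \cite[Remark~3.11]{EP}. We do not
know whether the embedding property, or the duality on $\Db(\Adm(G))$,
holds for all reductive groups of higher rank. Theorem~\ref{counter} shows
that a proof of either must use more than the structure of the compact open
subgroups.
\end{rem}

\end{document}
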